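\documentclass[fleqn,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{N}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\usepackage{hyperref}
\begin{document}
\title{Separation of Conjugate Algebraic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent For every $n\geqslant3$ we construct irreducible integer
polynomials of degree $n$ and arbitrarily large height $H$ that have
two roots at distance $O(H^{-(2n-1)/3})$. The exponents known before
for irreducible polynomials were $n/2+O(1)$. As a consequence, the
difference $w_n-w_n^*$ of the exponents of Mahler and Koksma takes
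every value in the interval $[0,(2n-1)/3)$.
\end{abstract}
\maketitle

\section{Introduction}
How close can two roots of an integer polynomial be? The question has
been studied since the work of K.~Mahler \cite{ma64}, both in the
analysis of root isolation algorithms and in Diophantine
approximation. Let the height $H(P)$ be the largest absolute value of
a coefficient of $P$. Denote by $e(n)$ the supremum of the numbers
$\varepsilon$ such that infinitely many separable integer polynomials
$P$ of degree $n$ have two roots at distance at most
$H(P)^{-\varepsilon}$. Restricting to irreducible polynomials one
obtains the exponent $e_{\irr}(n)$, which measures the distance
between conjugate algebraic numbers. Restricting further to monic
irreducible polynomials one obtains $e^*_{\irr}(n)$. Mahler proved
that $e(n)\leqslant n-1$, and Evertse \cite{ev04} and Sch\"onhage
\cite{sc06} showed that $e_{\irr}(3)=2$. For larger degrees, Bugeaud
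and Mignotte \cite{bm04} reached $n/2$ for even $n$, and Beresnevich,
Bernik and G\"otze \cite{bbg10} reached $(n+1)/3$ for all $n$. The
best published bounds known to us are those of Bugeaud and Dujella
\cite{bd11,bd14}:
\begin{gather}
e_{\irr}(n)\geqslant\frac n2+\frac{n-2}{4(n-1)},\qquad
e^*_{\irr}(n)\geqslant\frac n2-\frac14,\qquad n\geqslant4.\label{old}
\end{gather}
The $p$-adic form of the problem is treated in \cite{bx25}, by the
method of \cite{bbg10}.

Every bound above is at most $n/2+O(1)$. This order was exceeded in
\cite{bd14}, where it is shown that $e(n)\geqslant(2n-1)/3$; see also
\cite{dp17}. However, the polynomials used there are reducible, and
the two close roots belong to different factors. It remained open
whether \emph{conjugate} numbers can be closer than $H^{-\theta n}$
with a fixed $\theta>1/2$ and large $n$. It is conjugate numbers that
are needed to compare the exponents $w_n$ and $w_n^*$ of Mahler and
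Koksma, and, as noted in \cite{bd14}, the reducible examples gave no
progress on that problem.

In the present paper we answer the question in the affirmative. We
prove that
\begin{equation}\label{new}
e_{\irr}(n)\geqslant\frac{2n-1}{3},\qquad
e^*_{\irr}(n)\geqslant\frac{4n-9}{6},\qquad n\geqslant4.
\end{equation}
The first inequality improves \eqref{old} for all $n\geqslant4$ and
holds for the $p$-adic distance as well. The second improves
\eqref{old} for $n\geqslant8$. As an application we show that
$w_n-w_n^*$ takes every value in $[0,(2n-1)/3)$; in \cite{bd11} the
right end of the interval was the first bound in \eqref{old}. The
exact value of $e_{\irr}(n)$ is not determined here.

Our approach comes from the construction of the hyperelliptic
addition law by Buchstaber and Leykin \cite{bl05}. They find an entire
function $r(x)+s(x)y$ with prescribed zeros from a linear system,
take its norm, and divide by the known factors. The quotient is the
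polynomial that describes the remaining zeros. We do the same on a
cubic covering of the $x$-line, put all the prescribed zeros over two
branch values, and leave one parameter $t$ free. The quotient
$F(x,t)$ has degree $n$ in $x$ and degree only three in $t$. Read as
a cubic in $t$, it is a function field counterpart of the extremal
cubics of \cite{ev04,sc06}. We read it as a polynomial in $x$. The
reducible family of \cite{bd14} is also cubic in its parameter.

\section{Pencils of entire functions}
\subsection{The norm}
Let $\phi\in\mathbb{Q}[y]$ be a monic cubic polynomial and let $V$ be
the plane curve $x=\phi(y)$. An entire function $R$ on $V$ is a
polynomial in $y$. Its degree is the number of its zeros on $V$. We
call it the order of $R$ and write $\ord R$. Thus $\ord y=1$ and
$\ord x=3$.

The norm $\Nm(R)$ is the product of the values of $R$ at the three
points of $V$ over $x$. It is a polynomial in $x$, it is
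multiplicative in $R$, and $\Nm(y-c)=x-\phi(c)$. Hence
\begin{equation}\label{norm}
\Nm\Big(c_0\prod_{i}(y-y_i)\Big)=c_0^3\prod_i\big(x-\phi(y_i)\big).
\end{equation}

\begin{definition}
An entire function is called \emph{linear}, if it has the form
$R=r(x)+s(x)y$ with polynomial coefficients $r$ and $s$.
\end{definition}
The coefficients are uniquely defined by $R$, and
\[\ord R=\max(3\deg r,\,3\deg s+1).\]
So the order of a linear function is never congruent to $2$ modulo
$3$. The linear functions of order at most $3k$ form a space of
dimension $2k+1$, and those of order at most $3k+1$ form a space of
dimension $2k+2$.

For two linear functions $R_i=r_i+s_iy$, $i=0,1$, we set
\begin{equation}\label{J}
J(x)=r_0s_1-r_1s_0=R_0s_1-R_1s_0.
\end{equation}
The second expression shows that $J$ vanishes at every common zero of
$R_0$ and $R_1$.

\subsection{The polynomial of a pencil}
\begin{definition}
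\emph{A pencil of degree $n$} is a triple $(R_0,R_1,G)$ of entire
functions with rational coefficients such that
\begin{enumerate}
\item $R_0$ and $R_1$ are linear, and $J\neq0$;
\item $U_0=R_0/G$ and $U_1=R_1/G$ are coprime polynomials in $y$, and
the larger of their degrees is $n$.
\end{enumerate}
\emph{The polynomial of the pencil} is
\begin{equation*}
F(x,t)=\frac{\Nm(R_0-tR_1)}{\Nm(G)}=\Nm(U_0-tU_1).
\end{equation*}
\end{definition}
The zeros of $G$ are the prescribed zeros. By \eqref{norm} the roots
of $F$ are the $x$-coordinates of the remaining $n$ zeros. We put
$T=R_0/R_1$, and we also use the homogeneous form
\[F(x;a,b)=\Nm(bU_0-aU_1)=b^3F(x,a/b),\]
whose coefficients are cubic forms in $a$ and $b$.

\begin{lemma}\label{irreducible}
The polynomial $F(x,t)$ has degree $n$ in $x$ and is irreducible over
$\mathbb{C}(t)$.
\end{lemma}
\begin{proof}
The degree is given by \eqref{norm}. The function $T=U_0/U_1$ has
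degree $n$, so $[\mathbb{C}(y):\mathbb{C}(T)]=n$. As $J\neq0$, the
equation $T=(r_0+s_0y)/(r_1+s_1y)$ can be solved for $y$, and
$\mathbb{C}(x,T)=\mathbb{C}(y)$. Thus $x$ has degree $n$ over
$\mathbb{C}(T)$, and it is a root of $F(x,T)$.
\end{proof}

\begin{definition}
Let $\sB$ be a point of $V$ at which $x-x(\sB)$ has a zero of order
exactly two. A pencil has \emph{contact $m\geqslant1$ at $\sB$}, if
\begin{enumerate}
\item $R_1(\sB)\neq0$, and $T-T(\sB)$ has a zero of order exactly two
at $\sB$;
\item the polynomial $J(x)$ has a root of multiplicity exactly $m$ at
$x(\sB)$.
\end{enumerate}
\end{definition}

Let $v$ be a place of $\mathbb{Q}$. We write $\mathbb{C}_v$ for
$\mathbb{C}$ or $\mathbb{C}_p$, and fix an embedding
$\overline{\mathbb{Q}}\subset\mathbb{C}_v$. The notation $X\asymp Y$
means that $X\ll Y$ and $Y\ll X$.

\begin{theorem}\label{contact}
Let a pencil have contact $m$ at $\sB$, and let $t_0=T(\sB)$. As $t$
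tends to $t_0$ in $\mathbb{C}_v$, the polynomial $F(x,t)$ has two
roots $\theta$ and $\theta'$ that tend to $x(\sB)$ and satisfy
\begin{equation*}
|\theta-\theta'|_v\asymp|t-t_0|_v^{\,m+1/2}.
\end{equation*}
If $v=\infty$ and $\sB$ is real, then $\theta$ and $\theta'$ are real
for the real values of $t$ on one side of $t_0$.
\end{theorem}
\begin{proof}
Take a local parameter $u$ at $\sB$ such that $x=x(\sB)+u^2$. The
points $u$ and $-u$ have the same $x$-coordinate, therefore
\begin{equation*}
T(u)-T(-u)=\frac{\big(y(-u)-y(u)\big)\,J(x)}{R_1(u)R_1(-u)}.
\end{equation*}
The right hand side has order exactly $2m+1$ in $u$. Hence
\[T(u)=t_0+E(u^2)+u^{2m+1}K(u^2),\]
where $E$ and $K$ are power series, $E(0)=0$ and $K(0)\neq0$. As
$T-t_0$ has order two and $2m+1\geqslant3$, we have $E'(0)\neq0$.

Let $u(\tau)=c\tau+\cdots$, $c\neq0$, be a series such that
$T(u(\tau))=t_0+\tau^2$, and set $u_\pm=u(\pm\tau)$. The equality
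$T(u_+)=T(u_-)$ reads
\begin{equation*}
E(u_+^2)-E(u_-^2)=u_-^{2m+1}K(u_-^2)-u_+^{2m+1}K(u_+^2).
\end{equation*}
The left hand side is $u_+^2-u_-^2$ times an invertible series. The
right hand side begins with $-2K(0)c^{2m+1}\tau^{2m+1}$. So
$u_+^2-u_-^2$ has order exactly $2m+1$ in $\tau$.

By the implicit function theorem all these series converge near zero
in $\mathbb{C}_v$. For $t=t_0+\tau^2$ the numbers $y(u_\pm)$ are two
roots of $U_0-tU_1$. Hence $\theta=x(\sB)+u_+^2$ and
$\theta'=x(\sB)+u_-^2$ are roots of $F(x,t)$, and the estimate
follows. Finally, if $\sB$ is real, then the real function $T(y)$ has
a strict local extremum at $\sB$, which gives the last assertion.
\end{proof}

The coefficients of $F(x;a,b)$ have degree three in $a$ and $b$
whatever $n$ is. So our task is to make the contact large in
comparison with $n$.

\section{The structure of pencils on the Chebyshev cubic}
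From now on the curve $V$ is
\begin{equation*}
x=y^3-3Dy,\qquad D\in\mathbb{Q},\quad D\neq0.
\end{equation*}
Fix $\delta=\sqrt D$ and set $x_\pm=\pm2\delta^3$. We have
\[x-x_\pm=(y\pm\delta)^2(y\mp2\delta).\]
Thus two points of $V$ lie over $x_\pm$. One is the point $\sA_\pm$
with $y=\pm2\delta$, at which $x-x_\pm$ is a local parameter. The
other is the branch point $\sB_\pm$ with $y=\mp\delta$. The norm of a
linear function is
\[\Nm(r+sy)=r^3-3Drs^2+xs^3.\]

For a nonzero linear function $R=r+sy$ with complex coefficients,
denote by $\nu_\pm(R)$ the order of its zero at $\sA_\pm$, and by
$\gamma(R)$ the degree of the greatest common divisor of $r$ and $s$.

\begin{lemma}\label{two_points}
If a linear function $r+sy$ vanishes at both $\sA_+$ and $\sB_+$,
then $x-x_+$ divides $r$ and $s$. The same holds with the sign $-$.
\end{lemma}
\begin{proof}
The polynomial $r(x_+)+s(x_+)y$ has two distinct roots in $y$.
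\end{proof}

The next Lemma says that a linear function never has more zeros at
$\sA_\pm$ than the count of dimensions predicts. It is proved with a
Riccati equation, in the manner of Kolchin \cite{ko59} and Osgood
\cite{os75}.

\begin{lemma}\label{zeros}
For every nonzero linear function $R$ we have
\begin{equation*}
\nu_+(R)+\nu_-(R)+\gamma(R)\leqslant\frac{2\ord R+1}{3}.
\end{equation*}
\end{lemma}
\begin{proof}
Division of $R$ by a common factor $x-c$ of $r$ and $s$ decreases the
right hand side by two, and the left hand side by at most two. So we
may assume that $\gamma(R)=0$. We may also assume that
$\nu_++\nu_->0$.

Let the prime denote the derivative in $x$. From $3(y^2-D)y'=1$ and
$x^2-4D^3=(y^2-D)^2(y^2-4D)$ we find
\begin{equation}\label{riccati}
3(x^2-4D^3)\,y'=(y^2-D)(y^2-4D)=xy-2Dy^2+4D^2.
\end{equation}
Consider the polynomial
\begin{equation*}
W(x)=3(x^2-4D^3)(rs'-r's)+xrs+2Dr^2-4D^2s^2.
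\end{equation*}
If $\ord R=3k+1$, then $\deg r\leqslant\deg s=k$ and $\deg
W\leqslant2k+1$. If $\ord R=3k$, then $\deg s<\deg r=k$ and $\deg
W\leqslant2k$. In both cases $\deg W\leqslant(2\ord R+1)/3$.

Substitute $r=R-sy$ in $W$. The terms with $s^2$ cancel by
\eqref{riccati}, and we obtain
\begin{equation*}
W=3(x^2-4D^3)(Rs'-R's)+R\big((x-4Dy)s+2DR\big).
\end{equation*}
Suppose $\nu=\nu_+\geqslant1$, and write $R=c(x-x_+)^\nu+\cdots$,
$c\neq0$, near $\sA_+$. We have $s(x_+)\neq0$, since otherwise
$r(x_+)=0$ as well. At $\sA_+$ the function $x-4Dy$ equals
$-6\delta^3$, and $x^2-4D^3=4\delta^3(x-x_+)+\cdots$. Therefore
\[W=-6\delta^3(2\nu+1)\,c\,s(x_+)\,(x-x_+)^\nu+\cdots.\]
Thus $W$ has a root of multiplicity exactly $\nu_+$ at $x_+$. The same
argument applies at $x_-$ if $\nu_-\geqslant1$. Hence $W\neq0$ and
$\nu_++\nu_-\leqslant\deg W$.
\end{proof}

Let us prescribe $n-1$ zeros at each of the points $\sA_+$ and
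$\sA_-$.

\begin{theorem}\label{pencil}
Let $D$ be a nonsquare, let $\eta$ be a generator of the field
$\mathbb{Q}(\delta)$, and let $n\geqslant3$. There is a pencil
$(R_0,R_1,G)$ of degree $n$ with $G=(y^2-4D)^{n-1}$ that has contact
$n-1$ at $\sB_+$, and such that $T(\sB_+)=\eta$. The polynomial
$F(x,\eta)$ has degree $n$, and $x_+$ is its root of multiplicity
exactly two.
\end{theorem}
\begin{proof}
Set $m=n-1\geqslant2$. Let $\mathcal{L}$ be the space of the linear
functions over $\mathbb{Q}$ that have order at most $3m+1$ and are
divisible by $G$. It is cut out by $2m$ linear equations in $2m+2$
unknowns, so $\dim\mathcal{L}\geqslant2$. By Lemma \ref{zeros} a
nonzero element of $\mathcal{L}$ has order at least $3m$. Hence
$\dim\mathcal{L}=2$, and $\mathcal{L}$ has a basis of two functions
of orders $3m$ and $3m+1$. For this basis the polynomial $J$ has
degree exactly $2m$. By \eqref{J} it vanishes to order at least $m$
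at $x_+$ and at $x_-$. So for any basis of $\mathcal{L}$ we have
\begin{equation}\label{Jexplicit}
J(x)=c\,(x^2-4D^3)^m,\qquad c\neq0.
\end{equation}

Take a nonzero function $R\in\mathcal{L}\otimes\mathbb{Q}(\delta)$
that vanishes at $\sB_+$. By Lemma \ref{two_points} its coefficients
are divisible by $x-x_+$. By Lemma \ref{zeros} we have
$\nu_+(R)+\nu_-(R)+\gamma(R)\leqslant2m+1$, whence
\[\nu_+(R)=\nu_-(R)=m,\qquad\gamma(R)=1.\]
This has two consequences. First, $R(\sB_-)\neq0$, by Lemma
\ref{two_points}. Second, the function $R/(x-x_+)$ has coprime
coefficients and vanishes at $\sA_+$, because $m\geqslant2$. So it
does not vanish at $\sB_+$, and $R$ has a zero of order exactly two
at $\sB_+$.

The automorphism $\delta\mapsto-\delta$ takes $R$ to a function
$\overline R$ with $\overline R(\sB_+)\neq0$. Thus $R$ and $\overline
R$ are linearly independent. Write $R=R_0-\eta R_1$ with
$R_0,R_1\in\mathcal{L}$. Then $R_0,R_1$ is a basis of $\mathcal{L}$.
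We have $R_1(\sB_+)\neq0$, since otherwise all of $\mathcal{L}$ would
vanish at $\sB_+$.

Let us check that $U_0$ and $U_1$ are coprime. By \eqref{J} and
\eqref{Jexplicit} a common zero must be one of the points $\sA_\pm$,
$\sB_\pm$. But $R/G$ does not vanish at $\sA_+$, $\sA_-$, $\sB_-$, and
$\overline R/G$ does not vanish at $\sB_+$. The larger of the degrees
of $U_0$ and $U_1$ is $3m+1-2m=n$. So $(R_0,R_1,G)$ is a pencil of
degree $n$. As $T-\eta=R/R_1$, it has contact $m$ at $\sB_+$, and
$T(\sB_+)=\eta$.

Since $\eta$ is irrational, the polynomial $U_0-\eta U_1=R/G$ has
degree $n$. It has a double zero at $\sB_+$ and no zero at $\sA_+$.
The last assertion follows from \eqref{norm}.
\end{proof}

\section{Irreducible polynomials with two close roots}
The contact in Theorem \ref{pencil} occurs at a quadratic irrational
value of $t$. A rational number of height $h$ can approach this value
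to within $h^{-2}$. We need such approximations for which $F(x,t)$
stays irreducible, and we use the following form of Hilbert's
irreducibility theorem. It is the combination of Proposition 3.3.5
and Theorem 3.5.3 of \cite{se92}.

\begin{lemma}\label{hilbert}
Let $F\in\mathbb{Q}[x,t]$ be irreducible of degree $n$ over
$\mathbb{Q}(t)$, and let $v$ be a place of $\mathbb{Q}$. There are a
finite set $\Sigma$ of primes different from $v$ and a nonempty open
set $\Omega\subset\prod_{\ell\in\Sigma}\mathbb{Q}_\ell$ such that
$F(x,t)$ is irreducible of degree $n$ over $\mathbb{Q}$ for every
rational $t\in\Omega$.
\end{lemma}

Set $q=-1$ if $v=\infty$, and $q=p$ if $v$ is the prime $p$. The
polynomial $X^2-X+q$ is irreducible over $\mathbb{Q}$. It has two
roots $\eta$ and $\overline\eta$ in $\mathbb{Q}_v$, which we label so
that $|\eta|_v<1$.

\begin{lemma}\label{approximation}
Let $\Sigma$ and $\Omega$ be as in Lemma \ref{hilbert}. There is a
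sequence of pairs of integers $(a,b)$ with $h=\max(|a|,|b|)\to\infty$
such that
\[a/b\in\Omega,\qquad|a/b-\eta|_v\asymp h^{-2}.\]
If $v=\infty$, then $a$ and $b$ can be taken coprime, and the sign of
$a/b-\eta$ can be prescribed.
\end{lemma}
\begin{proof}
Choose a reduced fraction $a_0/b_0\in\Omega$. Let $L$ be a product of
powers of the primes from $\Sigma$ such that $a/b\in\Omega$ whenever
$b\neq0$ and $(a,b)\equiv(a_0,b_0)$ modulo $L$. The norm $q$ of
$\eta$ is prime to $L$. Hence $\eta^j\equiv1$ modulo
$L\mathbb{Z}[\eta]$ for infinitely many even $j>0$. For these $j$
define $a$ and $b$ by
\[a-b\eta=(a_0-b_0\eta)\,\eta^j.\]
The congruence holds, and
\begin{equation}\label{pell}
a^2-ab+qb^2=(a_0^2-a_0b_0+qb_0^2)\,q^j.
\end{equation}
We also have $(\overline\eta-\eta)b=(a-b\eta)-(a-b\overline\eta)$, so
$|b|_v\asymp|\overline\eta|_v^{\,j}$ for large $j$. Therefore
$|a/b-\eta|_v\asymp|\eta/\overline\eta|_v^{\,j}$.

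If $v=p$, this quantity is $p^{-j}$. The quadratic form in
\eqref{pell} is positive definite, so $h^2\asymp p^j$. If $v=\infty$,
it is $|\overline\eta|^{-2j}$, and
$h\asymp|b|\asymp|\overline\eta|^j$. This proves the estimate.

Let $v=\infty$. Then $\eta$ is a unit, so $a$ and $b$ are coprime. By
\eqref{pell} the fraction $a/b$ lies between $\eta$ and
$\overline\eta$ if and only if $a_0/b_0$ does. By weak approximation
either alternative can be arranged, and this prescribes the sign.
\end{proof}

\begin{theorem}\label{main}
Let $n\geqslant3$ and let $v$ be a place of $\mathbb{Q}$. There are
infinitely many irreducible integer polynomials $P$ of degree $n$
that have two roots $\theta,\theta'\in\mathbb{C}_v$ with
\begin{equation*}
0<|\theta-\theta'|_v\ll H(P)^{-(2n-1)/3}.
\end{equation*}
If $v=\infty$, the two roots can be taken real. In particular,
$e_{\irr}(n)\geqslant(2n-1)/3$.
\end{theorem}
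\begin{proof}
Set $D=1-4q$, so that $\mathbb{Q}(\delta)=\mathbb{Q}(\eta)$. Take the
pencil of Theorem \ref{pencil}. By Lemma \ref{irreducible} we may
apply Lemma \ref{hilbert} to its polynomial $F$. Let $(a,b)$ run over
the sequence of Lemma \ref{approximation}, and let $P$ be a primitive
integer polynomial proportional to $F(x;a,b)$. Then $P$ is
irreducible of degree $n$, and $H(P)\ll h^3$. By Theorem
\ref{contact} with $m=n-1$ it has two roots such that
\begin{equation}\label{distance}
|\theta-\theta'|_v\asymp\big(h^{-2}\big)^{n-1/2}=h^{-(2n-1)}\ll
H(P)^{-(2n-1)/3}.
\end{equation}
The distance is positive and tends to zero, so we obtain infinitely
many polynomials. If $v=\infty$, then $D=5$ and the point $\sB_+$ is
real. The roots are real for the proper sign of $a/b-\eta$.
\end{proof}

The Lemma below records the further properties of these polynomials
that are used in the next section.

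\begin{lemma}\label{derivative}
Let $v=\infty$, and let $P$ and its real root $\theta$ be as in the
proof of Theorem \ref{main}. Then $\theta$ is bounded, the height and
the absolute value of the leading coefficient of $P$ are both $\asymp
h^3$, and $|P'(\theta)|\asymp h^{4-2n}$.
\end{lemma}
\begin{proof}
The polynomial $F(x;a,b)$ is nonzero for all complex
$(a,b)\neq(0,0)$, being the norm of a nonzero function. So its
coefficients are cubic forms without a common zero. After clearing
denominators, the greatest common divisor of their values at coprime
$a,b$ is bounded. Thus $P=\rho F(x,a/b)$ with $|\rho|\asymp h^3$.

The polynomial $F(x,a/b)$ tends to $F(x,\eta)$. By Theorem
\ref{pencil} the limit has degree $n$, and $x_+$ is exactly a double
root of it. This gives the size of the height and of the leading
coefficient. It also shows that the roots of $P$ other than $\theta$
and $\theta'$ are bounded and stay away from $x_+$. Hence
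$|P'(\theta)|\asymp h^3|\theta-\theta'|$, and it remains to use
\eqref{distance}.
\end{proof}

\begin{example}
Let $n=3$. The space $\mathcal{L}$ is spanned by
\begin{gather*}
R_0=-9D^2x+(x^2+5D^3)y=(y^2-4D)^2(y^3+2Dy),\\
R_1=5x^2+16D^3-9Dxy=(y^2-4D)^2(5y^2+D).
\end{gather*}
We have $J=-5(x^2-4D^3)^2$, and for this basis $T(\sB_+)=-\delta/2$.

\medskip Let $n=4$. The space $\mathcal{L}$ is spanned by
\begin{gather*}
R_0=-D^2(103x^2+128D^3)+(7x^3+107D^3x)y\\
\qquad=(y^2-4D)^3(7y^4+21Dy^2+2D^2),\\
R_1=2x^3+19D^3x-D(5x^2+7D^3)y=(y^2-4D)^3(2y^3+Dy).
\end{gather*}
We have $J=-14(x^2-4D^3)^3$ and $T(\sB_+)=-10\delta$. Dividing the
norm of $bR_0-aR_1$ by $(x^2-4D^3)^3$ we find
\begin{gather*}
F(x;a,b)=343\,b^3x^4+(1029\,Db^2-8\,a^2)\,a\,x^3
+(34986\,Db^2-291\,a^2)\,D^2b\,x^2\\
\qquad+(5604\,Db^2-49\,a^2)\,D^3a\,x+(32768\,Db^2-294\,a^2)\,D^5b.
\end{gather*}
Let $D>0$ be a nonsquare and $|a/b+10\sqrt D|\asymp b^{-2}$. Then the
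coefficients are $O(|b|^3)$, and two roots are at distance
$\asymp|b|^{-7}$. This gives the exponent $7/3$, against $13/6$ in
\eqref{old}.
\end{example}

\section{Algebraic integers and the exponents of Mahler and Koksma}
\subsection{Separation of conjugate algebraic integers}
By \eqref{norm} the leading coefficient of $F$ is the cube of the
leading coefficient of $bU_0-aU_1$. To keep it constant we take $a=1$
and $\deg U_0<\deg U_1$. The contact must then occur at $t=0$, and we
prescribe zeros at the point $\sA_+$ only.

\begin{theorem}\label{monic}
Let $n\geqslant4$. There are infinitely many monic irreducible integer
polynomials $P$ of degree $n$ that have two roots $\theta,\theta'$ with
\[0<|\theta-\theta'|\ll H(P)^{-(4n-9)/6}.\]
In particular, $e^*_{\irr}(n)\geqslant(4n-9)/6$.
\end{theorem}
\begin{proof}
Take $D=\delta=1$, so that $x_+=2$ and $\sA_+$ is the point $y=2$. Set
$k=n-3\geqslant1$. By the count of dimensions there are nonzero linear
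functions $M_0$ and $M_1$ over $\mathbb{Q}$ such that
\[\ord M_i\leqslant3k+i,\qquad\nu_+(M_i)\geqslant2k+i,\qquad i=0,1.\]
By Lemma \ref{zeros} all four inequalities are equalities, and
$\gamma(M_i)=0$. By Lemma \ref{two_points} neither function vanishes
at $\sB_+$. The determinant \eqref{J} of $M_0$ and $M_1$ has degree
exactly $2k$ and is divisible by $(x-2)^{2k}$.

Choose an integer $c\neq2$ that is not a root of $\Nm(M_0)$, and set
\begin{equation*}
R_0=(x-2)M_0,\qquad R_1=(x-c)M_1,\qquad G=(y-2)^{2k+1}.
\end{equation*}
Then $J$ is a nonzero multiple of $(x-2)^{2k+1}(x-c)$. The polynomial
$U_0$ has no zeros over $x=c$, and $U_1$ has no zeros over $x=2$. So
$U_0$ and $U_1$ are coprime. Their degrees are $n-1$ and $n$. Thus we
have a pencil of degree $n$. It has contact $2k+1=2n-5$ at $\sB_+$,
and $T(\sB_+)=0$.

The leading coefficient of $F(x;1,b)$ does not depend on $b$. After
division by it we obtain a polynomial
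$x^n+f_1(b)x^{n-1}+\dots+f_n(b)$, where $f_i\in\mathbb{Q}[b]$ and
$\deg f_i\leqslant3$. Let $d$ be a common denominator of the
coefficients of all $f_i$. For a positive integer $b$ the polynomial
\[P(x)=x^n+d\,f_1(b)x^{n-1}+\dots+d^nf_n(b)\]
has integer coefficients and height $\ll b^3$. Its roots are those of
$F(x,1/b)$ multiplied by $d$. By Theorem \ref{contact} two of them
are at distance $\asymp b^{-(2n-9/2)}$. By Lemma \ref{irreducible}
and Hilbert's irreducibility theorem, $P$ is irreducible for
infinitely many positive integers $b$.
\end{proof}

\subsection{The difference of the exponents of Mahler and Koksma}
The height $H(\beta)$ of an algebraic number $\beta$ is the height of
its primitive minimal polynomial. For a real number $\xi$, the
exponents $w_n(\xi)$ and $w_n^*(\xi)$ are the suprema of those $w$ for
which the inequalities
\[0<|P(\xi)|<H(P)^{-w},\qquad 0<|\xi-\beta|<H(\beta)^{-w-1}\]
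have infinitely many solutions, respectively, in integer polynomials
$P$ and in real algebraic numbers $\beta$ of degree at most $n$. For
transcendental $\xi$ one has $0\leqslant w_n-w_n^*\leqslant n-1$.

We use two classical inequalities, see \cite[Appendix A]{bu04}. By
Liouville's inequality, distinct algebraic numbers of degree at most
$n$ satisfy
\begin{equation}\label{liouville}
|\alpha-\beta|\gg H(\alpha)^{-n}H(\beta)^{-n}.
\end{equation}
By Gelfond's inequality, $H(Q_1)\cdots H(Q_l)\ll H(Q_1\cdots Q_l)$ for
a product of degree at most $n$. The construction by nested intervals
below follows the scheme of Baker \cite{ba76} and Bugeaud \cite{bu03},
with the polynomials of Theorem \ref{main} as the new input.

\begin{theorem}\label{spectrum}
Let $n\geqslant3$ and $(n-1)/n<\Delta<(2n-1)/3$. For every
sufficiently large real $w$ there is a real number $\xi$ such that
\[w_n^*(\xi)=w,\qquad w_n(\xi)=w+\Delta.\]
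\end{theorem}
\begin{proof}
Define $\lambda>0$ by the first of the equalities
\begin{equation*}
\Delta=\frac{2n-1+(n-1)\lambda}{3+n\lambda},\qquad
\mu=\frac{\lambda}{3+n\lambda},\qquad
\kappa=n+\frac{2(n+1)^2}{\mu},
\end{equation*}
and define $\mu$ and $\kappa$ by the other two. Note that
$\kappa\geqslant5n+1$. Let $w\geqslant n\kappa$.

Take $P$, $\theta$ and $h$ from Lemma \ref{derivative}. Choose a prime
$g$ between $h^\lambda$ and $2h^\lambda$, and set $Z=h^3g^n$. Then
$Z\asymp h^{3+n\lambda}$ and $g\asymp Z^\mu$. We call a number
\[\alpha=\frac{c+\theta}{g}\in[0,1],\qquad c\in\mathbb{Z},\]
\emph{admissible}, if $g$ does not divide $P(-c)$. As $P$ is
primitive, this excludes at most $n$ residues of $c$ modulo $g$. For
an admissible $\alpha$ the polynomial $P_\alpha(x)=P(gx-c)$ is
primitive and irreducible. Since $|c|\ll g$, Lemma \ref{derivative}
gives
\begin{equation}\label{sizes}
H(\alpha)\asymp Z,\qquad |P_\alpha'(\alpha)|\asymp
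g\,h^{4-2n}\asymp Z^{1-\Delta}.
\end{equation}

Let us construct admissible numbers $\alpha_1,\alpha_2,\dots$, which
correspond to rapidly increasing values $Z_1,Z_2,\dots$ of $Z$. Set
\begin{gather*}
I_j=[\alpha_j+Z_j^{-w-1},\,\alpha_j+2Z_j^{-w-1}],\qquad
X_j=Z_j^{\mu/(2n+2)},\qquad Y_j=Z_j^{w/(2n)}.
\end{gather*}
Below $\beta$ denotes a complex algebraic number of degree at most
$n$. We take $Z_1$ large and $\alpha_1\in[1/3,2/3]$.

\begin{lemma}\label{step}
Let $\alpha_j$ be given. If $Z_{j+1}$ is large enough, there is an
admissible $\alpha_{j+1}$ such that $I_{j+1}\subset I_j$ and
\begin{equation}\label{far}
|\xi-\beta|\geqslant H(\beta)^{-\kappa}
\end{equation}
for all $\xi\in I_{j+1}$ and all $\beta\neq\alpha_j$ with
$X_j\leqslant H(\beta)<X_{j+1}$.
\end{lemma}
\begin{proof}
First, let $X_j\leqslant H(\beta)\leqslant Y_j$ and $\xi\in I_j$. By
\eqref{liouville} we have
\[|\alpha_j-\beta|\gg Z_j^{-n}H(\beta)^{-n}\geqslant Z_j^{-n-w/2}
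\geqslant Z_j^{-w}.\]
As $Z_1$ is large, this gives
$|\xi-\beta|\geqslant|\alpha_j-\beta|/2$. Further,
$H(\beta)^{\kappa-n}\geqslant X_j^{\kappa-n}=Z_j^{n+1}$. Hence
$|\xi-\beta|\gg Z_jH(\beta)^{-\kappa}$, and \eqref{far} holds.

Second, let $P$, $\theta$ and $g$ correspond to $Z_{j+1}$. At least
$gZ_j^{-w-1}/3-1$ of the numbers $(c+\theta)/g$ lie in the middle
third of $I_j$. We discard those which are not admissible, and those
which lie within $2H(\beta)^{-\kappa}$ of some $\beta$ with
$Y_j<H(\beta)<X_{j+1}$. Each $\beta$ discards at most
$4gH(\beta)^{-\kappa}+1$ numbers, and there are $O(H^n)$ numbers
$\beta$ of a given height $H$. So the total number discarded is
\[\ll gY_j^{n+1-\kappa}+X_{j+1}^{n+1}\ll gZ_j^{-2w}+g^{1/2}.\]
As $Z_1$ is large, some number remains once $g$ is large enough. We
take it for $\alpha_{j+1}$. For large $Z_{j+1}$ we have
$I_{j+1}\subset I_j$. For $\xi\in I_{j+1}$ and
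$Y_j<H(\beta)<X_{j+1}$ we obtain
\[|\xi-\beta|\geqslant2H(\beta)^{-\kappa}-2Z_{j+1}^{-w-1}\geqslant
H(\beta)^{-\kappa}.\qedhere\]
\end{proof}

Let $\xi$ be the common point of the intervals $I_j$. Then
\eqref{far} holds for every $\beta$ of height at least $X_1$ that is
not one of the $\alpha_j$. On the other hand,
$|\xi-\alpha_j|\asymp H(\alpha_j)^{-w-1}$. As $\kappa\leqslant w$, we
find $w_n^*(\xi)=w$.

Write $P_j$ for the minimal polynomial of $\alpha_j$. By
\eqref{liouville} its other roots are at distance $\gg Z_j^{-2n}$
from $\alpha_j$, which is much larger than $|\xi-\alpha_j|$. So by
\eqref{sizes}
\begin{equation*}
|P_j(\xi)|\asymp|P_j'(\alpha_j)|\,|\xi-\alpha_j|\asymp
H(P_j)^{-w-\Delta}.
\end{equation*}
Hence $w_n(\xi)\geqslant w+\Delta$. Let $Q$ be a primitive irreducible
polynomial of degree at most $n$ and height at least $X_1$, different
from all $\pm P_j$. All its roots satisfy \eqref{far}, so
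$|Q(\xi)|\geqslant H(Q)^{-n\kappa}\geqslant H(Q)^{-w}$. Thus
$|Q(\xi)|\gg H(Q)^{-w-\Delta}$ for all primitive irreducible $Q$ of
degree at most $n$ with $Q(\xi)\neq0$. By Gelfond's inequality the
same estimate holds for their products of degree at most $n$.
Therefore $w_n(\xi)=w+\Delta$.
\end{proof}

Baker \cite{ba76} proved that $w_n-w_n^*$ takes every value in
$[0,(n-1)/n]$. Together with Theorem \ref{spectrum} this gives the
following assertion.

\begin{cor}
For every $n\geqslant3$ the function $w_n-w_n^*$ takes all the values
in the interval $[0,(2n-1)/3)$.
\end{cor}

In Theorem \ref{pencil} all the roots of the polynomial $J$ are
already placed at the two branch values, see \eqref{Jexplicit}. We do
not know whether some other construction gives
$\limsup e_{\irr}(n)/n>2/3$, and the same question is open for
$e(n)$. For clusters of $k\geqslant3$ roots, reducible polynomials
with the product of the mutual distances as small as
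$H^{-kn/(k+1)+O_k(1)}$ are constructed in \cite{bd14}. We expect that
pencils on the curve $x=y^k(y-1)$ give irreducible polynomials with
the same property. This would require an analog of Lemma \ref{zeros}
for that curve, which we have not proved.

\end{document}
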